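\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\LL}{\mathsf L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}

\title{Convergence to the non-relativistic limit\\
in BDNK dissipative hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Formal expansions in $1/c$ indicate that the BDNK equations reduce to
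a Newtonian fluid whose viscous operator is the deformation Laplacian,
with the hydrodynamic frame surviving only in the heat flux. We prove
the corresponding statement for solutions. The result covers the
nonlinear equations with rest-mass current, shear and bulk viscosity
and heat conduction, on a closed oriented three-manifold with any
prescribed evolving metric and gravitational potential. If the frame
satisfies an explicit subcharacteristic inequality, BDNK solutions
exist on any interval on which the limiting flow is regular, and
converge to it in every Sobolev norm at the optimal rate $c^{-2}$. The
initial time derivatives need not be prepared. The only smallness
assumption is on the temperature derivative of the viscous stress, and
it is void for temperature-independent viscosities. The inequality is
sharp up to its equality case: for every hyperbolic frame that
strictly violates it, including some causal frames, the limit fails
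for data exponentially close to equilibrium. The proof rests on a
system of damped wave equations for the energy, expansion and
vorticity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

First-order theories of relativistic viscous flow were long considered
untenable, because those of Eckart and of Landau and Lifshitz are
acausal and unstable~\cite{HL85}. The work of Freist\"uhler and
Temple~\cite{FT17}, Kovtun~\cite{Kov19}, and Bemfica, Disconzi, and
Noronha~\cite{BDN22} showed that these defects can be removed by
changing the hydrodynamic frame, that is, the definition of the fluid
variables out of equilibrium. At a fixed speed of light $c$, much is
now known about the resulting BDNK equations. Causality, strong
hyperbolicity and mode stability are treated
in~\cite{BDN22,SA26,SCHB26}, the well-posedness of conservative
formulations in~\cite{PHB26}, and nonlinear stability in~\cite{FS24}.

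Less is known when $c\to\infty$. Hegade K R, Ripley, and
Yunes~\cite{HRY23} expanded the equations in $1/c$. They found that
the Navier-Stokes momentum equation is recovered if the frame
coefficients scale suitably with $c^{-2}$, while causality forces a
higher-gradient correction to Fourier's law. Wang and
Braunstein~\cite{WB26} argued that the viscous stress is selected
kinematically by the strain rate $\mathfrak h=\mathcal L_uh$. From an
expansion in flat space they concluded that the viscous sector always
tends to the deformation Laplacian, whatever the BDNK parameters. On
curved space, where this operator differs from the Hodge and Bochner
Laplacians, it had been obtained from relativistic stress tensors
in~\cite{CCD17,CMPPS18}.

All of these arguments expand the equations. They presuppose that
solutions exist, with bounded derivatives, for a time independent of
$c$. This is not evident, because the limit is singular: eight of the
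nine characteristic speeds diverge, four initial conditions are lost,
and the limiting energy equation contains third derivatives of the
velocity. Convergence theorems are available for Newtonian relaxation
models (see~\cite{Yong14} and the references in~\cite{FZ26}), but we
know of none for the BDNK equations.

Here we prove such a theorem and determine the frames for which it
holds. We obtain the following.

(i)~The energy, expansion and vorticity of a BDNK fluid satisfy a
system of damped wave equations. It has an energy estimate uniform in
$c$ if a certain number $w_*$ lies between the squared longitudinal
front speeds $w_\pm$ (Sections~\ref{sec:wave} and~\ref{sec:uniform}).

(ii)~For these frames, solutions converge at the optimal rate $c^{-2}$
on any interval on which the limiting flow is regular
(Theorem~\ref{thm:main}). The limiting viscous stress is built from
the kinematic strain rate $\partial_t\gamma+\mathcal L_v\gamma$ of a
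curved, evolving spatial metric $\gamma$. Of the five frame
coefficients only one survives, in the heat flux.

(iii)~The limiting system has unique local smooth solutions, despite
its third-order term (Theorem~\ref{thm:main}).

(iv)~If $w_*$ lies outside $[w_-,w_+]$, the conclusion of (ii) is
false, even for causal frames (Theorem~\ref{thm:fail}). Thus the
parameter independence found in~\cite{WB26} carries over from
equations to solutions only under a condition on the frame.

\section{The BDNK equations on an evolving space}
\label{sec:BDNK}

\subsection{Setup}

Let $\Sigma$ be a closed oriented three-manifold. For $0\le t\le t_*$
let $\gamma(t)$ be a smooth family of Riemannian metrics and
$\varphi(t,x)$ a smooth potential. We put $\ep=1/c$ and
\begin{equation}
g=-(c^2+2\varphi)\,dt^2+\gamma(t),\qquad
n=(1+2\ep^2\varphi)^{-1/2}\partial_t .
\end{equation}
Since $\Sigma$ is parallelisable, it has a smooth oriented
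$\gamma(t)$-orthonormal frame $E_i(t)$. The four-velocity, with
$g(u,u)=-c^2$, is $u=Wn+v$, where $v=v_iE_i$ and
$W=(1+\ep^2|v|^2)^{1/2}$. Its rest space has the metric
$h=g+\ep^2u\otimes u$ and the orthonormal frame
$\dd_i=E_i+\ep^2v_i(u+n)/(1+W)$.

We regard rest-space tensors as tuples of scalar components in this
frame. The vector fields $\D=u$ and $\dd_i$ act componentwise, and
\begin{equation}\label{eq:fields}
\D=u^0\partial_t+v_iE_i,\qquad u^0=1+O(\ep^2),\qquad
\dd_i=E_i+\ep^2Y_i .
\end{equation}
Here $u^0$ and $Y_i$ are smooth in $(\ep^2,t,x,v)$, and the time
component of $Y_i$ is $Y_i^0=v_i+O(\ep^2)$. We write
$\dd\cdot f=\dd_if_i$, $(\dd\times f)_k=\epsilon_{kij}\dd_if_j$, and
likewise for $E$, and we set $\LL=\dd_i\dd_i$ and $\LL_0=E_iE_i$. The
acceleration, velocity gradient, strain rate, expansion and vorticity
are
\[
a_j=g(\nabla_uu,\dd_j),\quad B_{ij}=g(\nabla_{\dd_i}u,\dd_j),\quad
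\mathfrak h_{ij}=B_{ij}+B_{ji},\quad \theta=B_{ii},\quad
\omega_k=\epsilon_{kij}B_{ij}.
\]
The symbol $\partial$ denotes a derivative along one of the fixed
fields $E_i(0)$, and $\partial^I$ is a product of $|I|$ such
derivatives. Integrals use the volume form of $\gamma(0)$, and
$\|\cdot\|_s$ is the norm of $H^s(\Sigma)$.

\subsection{Constitutive closure}

Let $\rho$ be the rest-mass density and $e$ the specific internal
energy. As in~\cite{BDN22,HRY23}, the conserved quantities are the
current $\rho u^\mu$ and
\begin{equation}
T^{\mu\nu}=\rho(1+\ep^2X)u^\mu u^\nu+(p+\Pi)h^{\mu\nu}
+2\ep^2q^{(\mu}u^{\nu)}-S^{\mu\nu},
\end{equation}
where, with $\varrho=\rho+\ep^2(\rho e+p)$,
\begin{equation}\label{eq:closure}
\begin{gathered}
S=\eta\,\mathfrak h+(\zeta-\tfrac23\eta)\,\theta h,\qquad
X=e+\ep^2(\tau\D e+\tau'\theta),\qquad
\Pi=\ep^2(\chi\D e+\chi'\theta),\\
q=\alpha(a+\varrho^{-1}\dd p)-\kappa(\dd T-\ep^2T\varrho^{-1}\dd p)
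\equiv\alpha a-\beta\,\dd e-\beta'\dd\rho .
\end{gathered}
\end{equation}
The pressure $p$, temperature $T$, transport coefficients
$\eta,\zeta,\kappa$ and frame coefficients
$\alpha,\tau,\tau',\chi,\chi'$ are smooth functions of
$(\ep^2,\rho,e)$. A subscript $e$ denotes the derivative at fixed
$\rho$. We assume $\rho,\eta,\kappa,T_e,\alpha,\tau>0$ and
$\zeta\ge0$, and we write
\[
\eta_L=\zeta+\tfrac43\eta,\qquad
S_e=\eta_e\,\mathfrak h+(\zeta_e-\tfrac23\eta_e)\,\theta h .
\]

The model of~\cite{BDN22} is the case $\tau'=\tau p/\rho$,
$\chi'=\chi p/\rho$. Its three relaxation times are $\ep^2\tau$,
$\ep^2\chi/\rho$ and $\ep^2\alpha/\varrho$. With this scaling the
front speeds remain fixed fractions of $c$.

Projecting the conservation laws along and across $u$ gives
\begin{align}
\D\rho+\rho\theta&=0,\label{eq:mass}\\
\rho\D X+(p+\Pi)\theta+\dv^\perp q-\tfrac12S:\mathfrak h
&=-2\ep^2a\cdot q,\label{eq:energy}\\
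\rho a+\dd(p+\Pi)-\dv^\perp S+\ep^2\nabla^\perp_uq
&=-\ep^2\bigl[(\rho X+p+\Pi)a-Sa+\theta q+q\cdot B\bigr],
\label{eq:mom}
\end{align}
where $\perp$ marks the fully projected covariant derivative. The
unknown is $U=(\rho,v,e)$. The Cauchy data are the values of $U$ and
$V=(v_t,e_t)$ at $t=0$.

\subsection{The limiting equations}

Setting $\ep=0$ gives the system of~\cite{HRY23}, here on an evolving
space:
\begin{equation}\label{eq:limit}
\begin{gathered}
\D\rho+\rho\theta=0,\qquad \rho a+\grad p=\dv S,\\
\rho\D e+p\theta+\dv q=\tfrac12S:\mathfrak h,\qquad
q=-\kappa\grad T+\frac{\alpha}{\rho}\dv S .
\end{gathered}
\end{equation}
The operators are those of $\gamma(t)$, and in coordinates
\[
\mathfrak h=\partial_t\gamma+\mathcal L_v\gamma,\qquad
a=\partial_tv+\nabla_vv+\gamma^{-1}(\partial_t\gamma)v+\grad\varphi .
\]
For static $\gamma$ and constant viscosities, the viscous force is the
deformation Laplacian together with its compressible part,
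\begin{equation}\label{eq:def}
\dv S=\eta(\nabla^j\nabla_jv+\operatorname{Ric}v)
+(\zeta+\tfrac13\eta)\grad\dv v .
\end{equation}
We write~\eqref{eq:limit} as $U_t=\FF[U]$. The operator
$\FF=(\FF^\rho,\FF^v,\FF^e)$ has order three, and $\FF^v$ is a
function of $(t,x,U,\partial U,\partial^2v)$.

\subsection{Admissible frames}

At $\ep=0$ we have $\beta=\kappa T_e-\alpha p_e/\rho$. With all
coefficients evaluated there, define
\begin{equation}\label{eq:Q}
Q(w)=\rho\tau\alpha\,w^2-(\rho\tau\eta_L+\alpha\chi)\,w+\beta\eta_L,
\qquad
w_*=\frac{\eta_L+\kappa T_e}{\rho\tau+\alpha}.
\end{equation}
We call the frame \emph{hyperbolic} at a state $(\rho,e)$ if $Q$ has
real roots $0<w_-<w_+$. We call it \emph{admissible} if moreover
\begin{equation}\label{eq:sub}
w_-<w_*<w_+ .
\end{equation}
Admissibility is equivalent to $\beta>0$ and $Q(w_*)<0$.

We shall see that $w_\pm$ and $\eta/\alpha$ are the limits of the
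squared front speeds in units of $c$. A hyperbolic frame is therefore
causal for large $c$ if $w_+<1$ and $\eta<\alpha$.
Inequality~\eqref{eq:sub} is a subcharacteristic condition of the kind
introduced by Whitham~\cite{Whi74}. It is related to the Routh-Hurwitz
conditions imposed at fixed $c$ in~\cite{BDN22,SCHB26}, as
Section~\ref{sec:fail} shows.

In Sections~\ref{sec:wave}--\ref{sec:limit}, $\cK$ is a compact set of
states on which the frame is admissible.

\section{The kinematic wave system}
\label{sec:wave}

\subsection{Lower-order terms}

The limit gives $e$ one derivative fewer than $\rho$ and $v$, so we
must record which variables occur in each remainder. Let $\cF_1$ be
the class of smooth functions of $(\ep^2,t,x,U,\partial U,V)$. Let
$\cF_2$ be the class of those that may also depend on $\partial^2U$
and $\partial V$. These functions need only be defined for states near
$\cK$, with the other arguments in a given bounded set and $\ep$
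small. We define three subalgebras by what their members may depend on
\emph{at $\ep=0$}, besides $t$ and $x$:
\[
\begin{array}{ll}
\cG\subset\cF_1: & U,\ \partial\rho,\ \partial v;\\
\cG'\subset\cF_1: & U,\ \partial U,\ v_t;\\
\cN\subset\cF_2: & U,\ \partial U,\ v_t,\ \partial^2\rho,\ \partial^2v.
\end{array}
\]
Thus $\ep^2\cF_1\subset\cG\subset\cG'\subset\cN$ and
$\ep^2\cF_2\subset\cN$. By Taylor's theorem, a member of $\cF_j$
differs from its value at $\ep=0$ by a member of $\ep^2\cF_j$.

A quantity belongs to a class if it equals a fixed member of that
class along every smooth solution. We write $f\simeq f'$ if
$f-f'\in\cN$. The residual of a BDNK solution in the limiting system
is $r=U_t-\FF[U]$.

\begin{lemma}\label{lem:rules}
(a) The quantities $\rho_t$, $\dd\rho$, $\dd v$, $B$, $S$, $X$, $\Pi$
and $a-v_t$ lie in $\cG$, as do the connection coefficients of
$\nabla^\perp$. The quantities $\dd e$, $a$ and $q$ lie in $\cG'$.

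(b) We have $r^\rho\in\ep^2\cF_1$ and, with $\alpha,\tau$ evaluated at
$\ep=0$,
\begin{equation}\label{eq:lab}
\ep^2\frac\alpha\rho\,v_{tt}+r^v\in\ep^2\cF_2,\qquad
\ep^2\tau e_{tt}+r^e-v\cdot r^v+\frac1\rho\dv(\alpha r^v)
\in\ep^2\cF_2 .
\end{equation}
Moreover $\ep^2v_{tt}\in\cN$ and $\ep^2e_{tt}\in\cF_2$.

(c) We have $\dd\cF_1\subset\cF_2$, $\D\cG\subset\cF_2$,
$\dd\cG\subset\cN$ and $\ep^2\D\cG'\subset\cN$. Also
$(\dd_i\dd_j-E_iE_j)U\in\ep^2\cF_2$.

(d) The commutators $[\D,\dd_i]$ and $[\dd_i,\dd_j]$ send $\rho$ and
$v$ into $\cG$, $e$ into $\cG'$, $\cG$ into $\cN$, and $\cF_1$ into
$\cF_2$.
\end{lemma}

\begin{proof}
The Christoffel symbols of $g$ and the one-forms $g(\dd_j,\cdot)$ are
smooth in $\ep^2$ down to $\ep=0$. Hence
\begin{equation}\label{eq:aB}
a_j=\Lambda_{jk}\D v_k+\Gamma_j,\qquad
B_{ij}=\Lambda_{jk}\dd_iv_k+\Gamma_{ij},
\end{equation}
where $\Lambda=1+O(\ep^2)$ and the $\Gamma$ are smooth in
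$(\ep^2,t,x,v)$. By~\eqref{eq:fields}, derivatives of $v$ enter the
connection coefficients only with a factor $\ep^2$. Together
with~\eqref{eq:mass} and~\eqref{eq:closure}, this gives (a) and the
claim about $r^\rho$.

For $F\in\cF_1$ the chain rule gives
\begin{equation}\label{eq:chain}
\partial_tF-(\partial F/\partial V)\,V_t\in\cF_2 .
\end{equation}
So $V_t$ enters~\eqref{eq:energy} and~\eqref{eq:mom} linearly, and
only through $\ep^2V_t$. Up to $O(\ep^2)\,\ep^2V_t$, the terms
containing it are $\ep^2\alpha v_{tt}$ in~\eqref{eq:mom} and
$\ep^2(\rho\tau e_{tt}+\alpha v\cdot v_{tt})$ in~\eqref{eq:energy}.
The remaining terms lie in $\cF_2$. At $\ep=0$ they equal $\rho r^v$
and $\rho r^e+\dv(\alpha r^v)$ respectively. Solving this nearly
triangular system for $\ep^2V_t$ gives (b), because $r^v\in\cN$.

For (c), split each function into its value at $\ep=0$ and a member of
$\ep^2\cF_1$, and apply~\eqref{eq:fields}, \eqref{eq:chain} and (b).
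Finally, by~\eqref{eq:fields} each commutator has the form
$\cG\,\partial+\ep^2\cF_1\partial_t$, which gives (d) in the same way.
\end{proof}

\subsection{Wave equations for energy, expansion and vorticity}

The temperature itself obeys no suitable wave equation. The variable
that does is the full out-of-equilibrium specific energy $X$.

\begin{proposition}\label{prop:wave}
The tuple $\Phi=(X,\theta,\omega)$ satisfies
\begin{equation}\label{eq:wave}
\ep^2\D^2\Phi+R\,\D\Phi-K\LL\Phi=f,\qquad f\simeq S_e*\partial^2e .
\end{equation}
Here $*$ is a bilinear product with coefficients smooth in
$(\ep^2,t,x,\rho,e)$, and $R,K$ are block-diagonal matrices smooth in
$(\ep^2,\rho,e)$. On $\omega$ they are $R=\rho/\alpha$ and
$K=\eta/\alpha$. On $(X,\theta)$ they are $R=A_2^{-1}A_1$ and
$K=A_2^{-1}A_0$, where
\[
A_2=\begin{pmatrix}\rho\tau&\alpha\tau\\
\rho(\chi-\beta)&\alpha\chi\end{pmatrix},\quad
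A_1=\begin{pmatrix}\rho&\alpha\\
\rho p_e&\rho\beta+\alpha p_e\end{pmatrix},\quad
A_0=\begin{pmatrix}\beta&0\\0&\beta\eta_L\end{pmatrix}+O(\ep^2).
\]
In addition,
\begin{gather}
\D\theta\simeq E\cdot v_t,\qquad \D\omega\simeq E\times v_t,\qquad
\rho\D X+\alpha\D\theta\simeq\beta\LL e\simeq\beta\LL_0e,
\label{eq:ell}\\
\D\LL\rho\simeq-\rho\LL\theta .\label{eq:dens}
\end{gather}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:rules} throughout. By~\eqref{eq:aB},
$\D B_{ij}-\dd_ia_j\in\cG'$ and $\dd_iB_{jk}-\dd_jB_{ik}\in\cG$.
Contracting these gives
\begin{equation}\label{eq:kin}
\D\theta-\dd\cdot a\in\cG',\qquad
\D\omega-\dd\times a\in\cG',\qquad \dd\cdot\omega\in\cG,
\end{equation}
and also $\dd_i\mathfrak h_{ij}=2\dd_j\theta-(\dd\times\omega)_j$
modulo $\cG$. The first two relations in~\eqref{eq:ell} follow,
since $a-v_t\in\cG$ and $\ep^2v_{tt}\in\cN$. The equations of motion
become
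\begin{gather}
\rho\D X+\dd\cdot q\in\cG',\label{eq:E}\\
\rho a+\ep^2\D q+\dd\Pi+(p_e-S_e)\dd e-\eta_L\dd\theta
+\eta\,\dd\times\omega\in\cG .\label{eq:M}
\end{gather}
Inserting the formula for $q$ and using~\eqref{eq:kin}, we find
\begin{equation}\label{eq:divq}
\rho\D X+\alpha\D\theta-\beta\LL e-\beta'\LL\rho\in\cG',\qquad
\dd\times q-\alpha\D\omega\in\cG' .
\end{equation}
Since $\LL\rho\in\dd\cG\subset\cN$, this completes~\eqref{eq:ell}.

Put $Z=\ep^2\D e$. From $[\D,\LL]=[\D,\dd_i]\dd_i+\dd_i[\D,\dd_i]$ we
get $[\D,\LL]\rho\in\cN$ and $[\D,\LL]e\in\cF_2$. The first inclusion
and~\eqref{eq:mass} give~\eqref{eq:dens}. The second gives
$\ep^2\D\LL e\simeq\LL Z$. Now apply $\ep^2\D$ to the first relation
in~\eqref{eq:divq}. Derivatives of the coefficients contribute only
members of $\ep^2\cF_2$, so
\begin{equation}\label{eq:Z}
\beta\LL Z\simeq\ep^2(\rho\D^2X+\alpha\D^2\theta)
+\ep^2\rho\beta'\LL\theta .
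\end{equation}
For the same reason the definitions of $X$ and $\Pi$ give
\begin{equation}\label{eq:LX}
\LL X\simeq\LL e+\tau\LL Z+\ep^2\tau'\LL\theta,\qquad
\LL\Pi\simeq\chi\LL Z+\ep^2\chi'\LL\theta .
\end{equation}

Next we apply $\dd\,\cdot$ and $\dd\,\times$ to~\eqref{eq:M}.
By~\eqref{eq:E} and~\eqref{eq:divq},
$\ep^2\dd\cdot\D q\simeq-\ep^2\rho\D^2X$ and
$\ep^2\dd\times\D q\simeq\ep^2\alpha\D^2\omega$. The terms
$\dd\times\dd\Pi$, $\dd\times\dd\theta$ and
$\dd\cdot(\dd\times\omega)$ are commutators acting on $\cG$, so they
lie in $\cN$. By~\eqref{eq:kin},
$\dd\times(\dd\times\omega)\simeq-\LL\omega$. Derivatives of the
coefficients give products of members of $\cN$. Therefore
\begin{align}
\rho\D\theta-\ep^2\rho\D^2X+\LL\Pi+p_e\LL e-\eta_L\LL\theta
&\simeq(S_e)_{ij}E_iE_je,\label{eq:divM}\\
\ep^2\alpha\D^2\omega+\rho\D\omega-\eta\LL\omega
&\simeq S_e*\partial^2e .\nonumber
\end{align}
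The second line is the vorticity block of~\eqref{eq:wave}.

For the other block, multiply the first relation in~\eqref{eq:LX} and
equation~\eqref{eq:divM} by $\beta$. Eliminate $\LL\Pi$
by~\eqref{eq:LX}, $\LL Z$ by~\eqref{eq:Z}, and $\LL e$
by~\eqref{eq:ell}. The results are the two rows of
$(\ep^2A_2\D^2+A_1\D-A_0\LL)(X,\theta)^{\mathsf T}\simeq
S_e*\partial^2e$. Finally, $\det A_2=\rho\tau\alpha\beta>0$.
\end{proof}

\subsection{The dissipative symmetriser}

At $\ep=0$, expanding the determinant gives
$\det(\lambda^2A_2+\lambda A_1+k^2A_0)=\beta\,\mathcal P(\lambda,k)$,
where
\begin{equation}\label{eq:P}
\mathcal P=\rho\tau\alpha\lambda^4
+\rho(\rho\tau+\alpha)\lambda(\lambda^2+w_*k^2)
+\bigl[\rho^2+(\rho\tau\eta_L+\alpha\chi)k^2\bigr]\lambda^2
+\beta\eta_Lk^4 .
\end{equation}

\begin{lemma}\label{lem:H}
For small $\ep$ and states near $\cK$, there are a smooth matrix
$H(\ep^2,\rho,e)$ and a constant $\nu_*>0$ such that $H$ and $HK$ are
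symmetric and uniformly positive definite, and
$\langle HRy,y\rangle\ge\nu_*|y|^2$.
\end{lemma}

\begin{proof}
On the vorticity block take $H=1$. On the other block, first fix a
state and let $\ep=0$. Then
$\det(\lambda^2+\lambda R+k^2K)=\mathcal P/(\rho\tau\alpha)$. The part
of degree four shows that $K$ has eigenvalues $w_\pm$. In a basis with
$K=\operatorname{diag}(w_-,w_+)$, the other coefficients give
\[
R_{11}+R_{22}>0,\qquad \det R>0,\qquad
R_{11}(w_+-w_*)=R_{22}(w_*-w_-).
\]
By~\eqref{eq:sub}, both $R_{11}$ and $R_{22}$ are positive.

Such a matrix is diagonally stable~\cite{Cro78}. Indeed,
$H=\operatorname{diag}(h_1,h_2)$ works if $h_1,h_2>0$ and
$(h_1R_{12}+h_2R_{21})^2<4h_1h_2R_{11}R_{22}$. If $R_{12}R_{21}\ne0$,
take $(h_1,h_2)=(|R_{21}|,|R_{12}|)$. Otherwise take $h_1/h_2$
sufficiently large or sufficiently small.

The eigenvalues of $K$ are simple, so the eigenbasis extends smoothly
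to nearby $(\ep^2,\rho,e)$, and the same $h_1,h_2$ work there. The
required properties are convex in $H$, so a partition of unity
completes the proof.
\end{proof}

\section{Estimates uniform in the speed of light}
\label{sec:uniform}

\subsection{Solutions at fixed $c$}

We use the following standard theorem~\cite[Ch.~5]{Tay91}. Consider a
quasilinear first-order system on a closed manifold whose principal
symbol has a smooth symmetriser. This is the case if the symbol splits
into smooth eigenbundles with real speeds. Then smooth data give a
unique local smooth solution. The solution continues as long as it is
bounded in $C^2$ and stays in a compact part of the domain of the
symmetriser.

The next lemma is a version of known well-posedness
results~\cite{BDN22,SCHB26,PHB26}, with the continuation criterion
that we need.

\begin{lemma}\label{lem:local}
Given $M$, let $\ep>0$ be small. Smooth data with $(\rho,e)\in\cK$ and
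$|v|\le M$ determine a unique local smooth solution
of~\eqref{eq:mass}--\eqref{eq:mom}. It continues beyond any time up to
which $(\rho,e)\in\cK$ and $\|U\|_{C^3}+\|U_t\|_{C^3}\le M$. Only
hyperbolicity of the frame is needed.
\end{lemma}

\begin{proof}
For a covector $\xi$ with nonzero spatial part $\xi'$, put
$\xi_u=\xi(u)$, $k_i=\xi(\dd_i)$ and $w=\ep^2\xi_u^2/|k|^2$. Given
amplitudes $(\hat\rho,\hat v,\hat e)$, put $\hat u=\Lambda\hat v$,
$\vartheta=k\cdot\hat u$, $\hat Z=\ep^2\xi_u\hat e$ and
$\hat q=\alpha\xi_u\hat u-(\beta\hat e+\beta'\hat\rho)k$. The
characteristic equations are
\begin{gather*}
\xi_u\hat\rho+\rho\vartheta=0,\qquad
\rho\xi_u(\tau\hat Z+\ep^2\tau'\vartheta)+k\cdot\hat q=0,\\
\ep^2\xi_u\hat q+(\chi\hat Z+\ep^2\chi'\vartheta)k
=\eta|k|^2\hat u+(\eta_L-\eta)\vartheta k .
\end{gather*}
There is one mode with $\xi_u=0$, namely $\hat u=0$,
$\beta\hat e+\beta'\hat\rho=0$. There are two transverse modes when
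$w=\eta/\alpha$. For $\hat u\parallel k$ and $\xi_u\ne0$, eliminating
$\hat\rho$ leaves
\[
(\rho\tau w-\beta)\hat Z+\alpha w\vartheta=0,\qquad
(\chi-\beta)\hat Z+(\alpha w-\eta_L)\vartheta=0,
\]
up to real $O(\ep^2)$ changes in the coefficients. The determinant is
$Q(w)$, so its two simple roots persist. Each of these three values of
$w$ is attained at two smooth roots
$\ep\xi_u=\pm\sqrt w\,|\xi'|(1+O(\ep))$. We obtain $1+4+4=9$ modes in
smooth eigenbundles. They remain independent if a transverse and a
longitudinal speed coincide.

To reduce to first order we give the constraints large speeds, an idea
from~\cite{GM06}. Write the equations as $U_t=F(U,dU,V)$ together with
an equation for $V_t$, and replace $dU$ everywhere by a new tuple of
one-forms $P$. Adjoin a second tuple $P'$ and the equations
\[
P_t=dF+m\curl P',\qquad P'_t=-m\curl P .
\]
Here $\curl$ is that of $\gamma(0)$, and $dF$ is expanded by the chain
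rule with $dU$ replaced by $P$.

Split $P$ and $P'$ along and across $\xi'$. In the symbol, $U$ and
$P'_\parallel$ decouple with speed zero. The pair $(P_\perp,P'_\perp)$
forms a closed Maxwell block with speeds $\pm m$. It forces the block
$(P_\parallel,V)$, which carries the nine modes above. For large $m$
these two blocks have disjoint spectra, so the quoted theorem applies.
Finally, $(P-dU,P')$ solves a homogeneous linear symmetric hyperbolic
system, and so vanishes if it does initially.
\end{proof}

\subsection{The uniform bound}

We need an elementary fact about relaxation equations.

\begin{lemma}\label{lem:ode}
Let $\ep^2bf_t+f=F$, where $0<b_0\le b(t,x)\le b_1$. Then
\[
\|f(t)\|_0\le\|f(0)\|_0+(b_1/b_0)\sup\nolimits_{[0,t]}\|F\|_0 .
\]
If $\|F(t)\|_{C^k}\le F_1+F_2\exp(-\nu t/\ep^2)$ with $0<\nu<1/b_1$,
then
\[
\|f(t)\|_{C^k}\le CF_1+C(F_2+\|f(0)\|_{C^k})\exp(-\nu t/\ep^2),
\]
where $C$ depends only on $k,b_0,b_1,\nu$ and $\sup_t\|b\|_{C^k}$.
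\end{lemma}

\begin{proof}
At each point of $\Sigma$,
\[
|f(t)|\le\exp\Bigl(-\frac t{b_1\ep^2}\Bigr)|f(0)|
+\frac1{b_0\ep^2}\int_0^t
\exp\Bigl(-\frac{t-t'}{b_1\ep^2}\Bigr)|F(t')|\,dt' .
\]
This gives the first claim, and the second for $k=0$. For $k>0$,
divide the equation by $b$, differentiate, and use induction on $k$.
\end{proof}

Now consider smooth solutions whose data $(U,V)(0)$ are bounded in
each $H^k$ as $\ep\to0$. Suppose that on an interval
$[0,t']\subset[0,t_*]$ they satisfy
\begin{equation}\label{eq:boot}
(\rho,e)\in\cK,\qquad |S_e|\le\delta,\qquad
\|U\|_{C^3}+\|U_t\|_{C^3}\le M .
\end{equation}
A constant $C_*$ depends only on $\cK$, the constitutive functions and
the background. A constant $C$, or one implied by $\lesssim$, may also
depend on $M$, the Sobolev index and the bounds on the data. The same
holds for the required smallness of $\ep$. No constant depends on
$\ep$ or $t'$.

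\begin{proposition}\label{prop:uniform}
There is a $\delta>0$, depending only on $\cK$, the constitutive
functions and the background, such that~\eqref{eq:boot} implies, for
every integer $s\ge2$,
\[
N_s\equiv1+\|\rho\|_{s+1}+\|v\|_{s+1}+\|e\|_s+\|v_t\|_{s-1}
+\ep\|e\|_{s+1}+\ep\|v_t\|_s+\ep^2\|e_t\|_s\lesssim1 .
\]
\end{proposition}

\begin{proof}
The case $s=2$ is contained in~\eqref{eq:boot}. Let $s\ge3$ and assume
$N_{s-1}\lesssim1$. We use Moser's inequalities~\cite{Tay91}. These
state that $\|F(t,x,f)\|_j\lesssim1+\|f\|_j$ for smooth $F$ and
bounded $f$, and that
\[
\|[\partial^I,b]f\|_0\lesssim
\|b\|_{C^1}\|f\|_{j-1}+\|b\|_j\|f\|_{C^0}\qquad(|I|\le j).
\]
They show that members of $\cG$ are $O(N_s)$ in $H^s$, and members of
$\cN$ are $O(N_s)$ in $H^{s-1}$. Members of $\cF_2$ are bounded in
$C^1$ by~\eqref{eq:boot}.

\emph{Step 1: the sources.} Put $y=\D\Phi\in\cF_2$ and
$z_i=\dd_i\Phi\in\cN$. A subscript $I$ denotes $\partial^I$, with
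$|I|\le s-1$. By~\eqref{eq:ell}, $y$ is linear in $\partial^2e$ and
$\partial v_t$ modulo $\cN$, so
\begin{equation}\label{eq:yz}
\ep\|y\|_{s-1}+\|y\|_{s-2}+\|z\|_{s-1}+\|f\|_{s-2}\lesssim N_s .
\end{equation}
Apply the $H^2$ elliptic estimate for $\LL_0$ to $\partial^Ie$. The
last relation in~\eqref{eq:ell} gives
$\|\partial^I\partial^2e\|_0\le C_*\|y_I\|_0+CN_s$. Hence
\begin{equation}\label{eq:f}
\|f_I\|_0\le C_*\delta\|y_I\|_0+CN_s .
\end{equation}

\emph{Step 2: the wave energy.} By Proposition~\ref{prop:wave} and
Lemma~\ref{lem:rules}(d),
\[
\ep^2\D y+Ry-K\dd_iz_i=f,\qquad \D z_i-\dd_iy\in\cN .
\]
The matrix multiplying $(\ep^2y_t,z_t)$ in this system is triangular
with unit diagonal, up to $O(\ep^2)$. So $\ep^2y_t$ and $z_t$ are
bounded in $C^0$ and are $O(N_s+\|y\|_{s-1})$ in $H^{s-2}$.

Apply $\partial^I$. By~\eqref{eq:fields}, each time derivative in
$[\partial^I,\D]$, $[\partial^I,\dd_i]$ or $[\partial^I,K\dd_i]$
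carries a factor $\ep^2$. Using~\eqref{eq:yz}, we obtain in $L^2$
\[
\ep^2\D y_I+Ry_I-K\dd_iz_{iI}=f_I+O(N_s),\qquad
\D z_{iI}-\dd_iy_I=O(N_s+\|y\|_{s-1}).
\]
Pair these equations with $Hy_I$ and $HKz_{iI}$ and integrate. Since
$HK$ is symmetric, the two terms containing $\dd_i$ combine to
$-\dd_i\langle HKy_I,z_{iI}\rangle+O(|y_I||z_I|)$. Define
\[
\mathcal E_I=\int_\Sigma\Bigl[\frac{u^0}2
\bigl(\ep^2\langle Hy_I,y_I\rangle+\langle HKz_{iI},z_{iI}\rangle\bigr)
-\ep^2Y_i^0\langle HKy_I,z_{iI}\rangle\Bigr].
\]
For small $\ep$ this is equivalent to $\ep^2\|y_I\|_0^2+\|z_I\|_0^2$.
Lemma~\ref{lem:H} and~\eqref{eq:f} give
\[
\frac{d\mathcal E_I}{dt}+(\nu_*-C_*\delta)\|y_I\|_0^2
\lesssim N_s(N_s+\|y\|_{s-1}).
\]
Fix $\delta$ with $C_*\delta\le\nu_*/2$. Summing over $I$ and using
Young's inequality, we find
\begin{equation}\label{eq:waveest}
\ep^2\|y(t)\|_{s-1}^2+\|z(t)\|_{s-1}^2+\int_0^t\|y\|_{s-1}^2
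\lesssim1+\int_0^tN_s^2 .
\end{equation}

\emph{Step 3: the density.} As for the Newtonian
equations~\cite{MN80}, we use the momentum balance to remove the top
derivative of $\theta$ from~\eqref{eq:dens}. Let $\ell$ be $\rho$
times the $\theta$-row of $K^{-1}$, so that
$\rho\LL\theta=\ell(\ep^2\D y+Ry-f)$. Then
\[
\psi\equiv\LL\rho+\ep^2\ell y\in\cN,\qquad \D\psi\simeq\ell(f-Ry).
\]
Divide by $u^0$ and apply the usual transport estimate. This gives
$\frac d{dt}\|\psi\|_{s-1}^2\lesssim N_s(N_s+\|y\|_{s-1})$.
With~\eqref{eq:waveest}, the quantity
$\mathcal E=\ep\|y\|_{s-1}+\|z\|_{s-1}+\|\psi\|_{s-1}$ satisfies
\begin{equation}\label{eq:Eest}
\mathcal E(t)^2\lesssim1+\int_0^tN_s^2 .
\end{equation}

\emph{Step 4: recovering $N_s$.} Put
$\Xi(t)=1+\sup_{[0,t]}(\mathcal E+\ep N_s)$. We bound each term of
$N_s$ by $C\Xi$. The operators $\LL_0$ and $(E\,\cdot,E\,\times)$ have
injective symbols, so~\eqref{eq:ell} gives
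$\ep\|e\|_{s+1}+\ep\|v_t\|_s\lesssim\Xi$.

Next, $E_i\Phi=z_i-\ep^2Y_i\Phi$, and $Y_i\Phi$ is a combination of
$y$ and $\partial\Phi$. Hence $\|\Phi\|_s\lesssim\Xi$. The definition
of $X$ is a relaxation equation for $e$:
\[
\ep^2\tau u^0e_t+e=X-\ep^2(\tau v_iE_ie+\tau'\theta).
\]
Its right side is $O(\Xi)$ in $H^s$. Commuting with up to $s$
derivatives costs at most $C\ep^2(\|e_t\|_{s-1}+N_s)\lesssim\Xi$, by
the inductive hypothesis. Lemma~\ref{lem:ode} gives
$\|e\|_s\lesssim\Xi$, and the commuted equation then gives
$\ep^2\|e_t\|_s\lesssim\Xi$.

It follows that members of $\ep^2\cF_1$ are $O(\Xi)$ in $H^s$, and
members of $\ep^2\cF_2$ are $O(\Xi)$ in $H^{s-1}$. By~\eqref{eq:aB},
$(E\cdot v,E\times v)$ differs from $(\theta,\omega)$ by a function of
$(t,x,v)$ and a member of $\ep^2\cF_1$. Also
$\LL_0\rho-\psi\in\ep^2\cF_2$. Elliptic estimates give
$\|v\|_{s+1}+\|\rho\|_{s+1}\lesssim\Xi$.

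Finally, by~\eqref{eq:lab},
$\ep^2(\alpha/\rho)v_{tt}+v_t\in\FF^v[U]+\ep^2\cF_2$, and the right
side is now $O(\Xi)$ in $H^{s-1}$. Since $\ep^2v_{tt}\in\cN$,
commuting with up to $s-1$ derivatives costs $O(N_{s-1})$.
Lemma~\ref{lem:ode} gives $\|v_t\|_{s-1}\lesssim\Xi$.

Thus $N_s\lesssim\Xi$. For small $\ep$ the term $\ep N_s$ is absorbed,
and~\eqref{eq:Eest} with Gronwall's inequality completes the
induction.
\end{proof}

\subsection{The initial layer}

\begin{proposition}\label{prop:layer}
Under the same hypotheses, $U_t$ is bounded in every $C^k$. There is a
$\nu>0$, depending only on $\cK$ and the constitutive functions, such
that
\begin{equation}\label{eq:layer}
\|r(t)\|_{C^k}\le C\ep^2+C'\exp(-\nu t/\ep^2).
\end{equation}
The constant $C'$ depends on the solution only through the bounds on
the data and on $\sup_t\|U\|_{C^{k+1}}$, and not otherwise on $M$.
\end{proposition}

\begin{proof}
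By Proposition~\ref{prop:uniform}, $U$, $v_t$, $\rho_t$, $r^v$ and all
members of $\ep^2\cF_2$ are bounded in every $C^k$. By~\eqref{eq:lab}
the same holds for $\ep^2\tau e_{tt}+e_t$, and by Lemma~\ref{lem:ode}
for $e_t$. Hence $\partial_t\FF[U]$ and all members of $\cF_2$ are
bounded in every $C^k$. Lemma~\ref{lem:rules}(b) now gives
$r^\rho=O(\ep^2)$ and
\[
\ep^2\frac\alpha\rho\,r^v_t+r^v=O(\ep^2),\qquad
\ep^2\tau r^e_t+r^e=v\cdot r^v-\frac1\rho\dv(\alpha r^v)+O(\ep^2).
\]
Choose $\nu$ below the minima of $\rho/\alpha$ and $1/\tau$ on $\cK$.
Apply Lemma~\ref{lem:ode} first to $r^v$ in $C^{k+1}$ and then to
$r^e$ in $C^k$.
\end{proof}

\section{Convergence and the deformation Laplacian}
\label{sec:limit}

\subsection{Stability of the limiting flow}

Fix $\delta$ as in Proposition~\ref{prop:uniform}. We call a smooth
Newtonian field $\bar U$ \emph{regular} if $(\bar\rho,\bar e)$ lies in
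the interior of $\cK$ and $|S_e|<\delta$. The second condition is void
if $\eta$ and $\zeta$ do not depend on $e$.

\begin{proposition}\label{prop:stab}
Let $\bar U$ be a regular solution of~\eqref{eq:limit}. Let $\tilde U$
be bounded in every $H^k$, with states near $\cK$, and put
$\tilde r=\tilde U_t-\FF[\tilde U]$. For $s\ge3$ define
$n_s=\|\tilde\rho-\bar\rho\|_{s+1}+\|\tilde v-\bar v\|_{s+1}
+\|\tilde e-\bar e\|_s$. Then
\[
n_s(t)\le C\bigl(n_s(0)+\sup\nolimits_{[0,t]}\|\tilde r\|_{s+1}\bigr),
\]
where $C$ depends on $\bar U$ and on finitely many of the bounds for
$\tilde U$.
\end{proposition}

\begin{proof}
At $\ep=0$ we have $\Phi=(e,\theta,\omega)$, and the proof of
Proposition~\ref{prop:wave} uses only~\eqref{eq:limit} and its spatial
derivatives. So its identities hold for $\bar U$, and they hold for
$\tilde U$ with errors $O(\|\tilde r\|_{s+1})$ in $H^{s-1}$. In the
remainders we may replace $v_t$ by $\FF^v[U]$. They are then functions
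of $(t,x,U,\partial U,\partial^2\rho,\partial^2v)$.

Let a check denote the difference of a quantity between $\tilde U$ and
$\bar U$, and put $m_s=n_s+\|\tilde r\|_{s+1}$. Subtract the
identities, evaluating all coefficients at $\bar U$. With errors
measured in $H^{s-1}$, we get
\begin{gather*}
R\check\Phi_t-K\LL_0\check\Phi=S_e*\partial^2\check e+O(m_s),\qquad
\beta\LL_0\check e=\rho\check e_t+\alpha\check\theta_t+O(m_s),\\
\D\LL_0\check\rho=-\rho\LL_0\check\theta+O(m_s).
\end{gather*}
Apply $\partial^I$, with $|I|\le s-1$, to the first equation and pair
it with $H\partial_t\check\Phi_I$. The second equation lets us absorb
the $S_e$ term, exactly as in~\eqref{eq:f}. Integrating by parts and
summing gives
\[
\frac d{dt}\sum_I\frac12\int_\Sigma
\langle HKE_i\check\Phi_I,E_i\check\Phi_I\rangle
+\frac{\nu_*}4\sum_I\|\partial_t\check\Phi_I\|_0^2\lesssim m_s^2 .
\]
The first two equations also give
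$\|\LL_0\check\theta\|_{s-1}\lesssim\|\check\Phi_t\|_{s-1}+m_s$. So the
third yields
\[
\frac d{dt}\|\LL_0\check\rho\|_{s-1}^2
\lesssim m_s(m_s+\|\check\Phi_t\|_{s-1}).
\]
Since $\FF$ has order three, $\frac d{dt}\|\check U\|_0^2\lesssim m_s^2$.
By elliptic estimates, the sum of the three differentiated quantities
is equivalent to $n_s^2$. Young's and Gronwall's inequalities finish
the proof.
\end{proof}

\subsection{The central result: convergence of solutions}

\begin{theorem}\label{thm:main}
Let the frame be admissible on the compact set $\cK$.

(a) Every regular initial value determines a unique regular solution
of~\eqref{eq:limit} on some interval $[0,t_1]$ with $t_1>0$.

(b) Let $\bar U$ be any regular solution of~\eqref{eq:limit} on
$[0,t_1]\subset[0,t_*]$. Suppose that smooth BDNK data satisfy, for
every $k$,
\begin{equation}\label{eq:data}
\|U(0)-\bar U(0)\|_k=O(c^{-2}),\qquad \|(v_t,e_t)(0)\|_k=O(1).
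\end{equation}
Then for all large $c$ the BDNK equations have a unique smooth
solution $U$ on $[0,t_1]$. For every $k$ there are constants $C_k$ and
$c_k$ such that, for $c\ge c_k$ and $0\le t\le t_1$,
\begin{equation}\label{eq:rate}
\|U-\bar U\|_k\le C_kc^{-2},\qquad
\|U_t-\bar U_t\|_k\le C_k\bigl(c^{-2}+\exp(-\nu c^2t)\bigr).
\end{equation}
In particular, in every $H^k$ the strain rate tends to
$\partial_t\gamma+\mathcal L_{\bar v}\gamma$ and the viscous force
$\dv^\perp S$ tends to $\dv\bar S$, both at the rate $c^{-2}$.
\end{theorem}

\begin{proof}
We begin with (b). Take $M$ large, to be fixed below. By
Lemma~\ref{lem:local} there is a maximal interval
$[0,t']\subset[0,t_1]$ on which the solution exists and
satisfies~\eqref{eq:boot}. On it, put
\[
\tilde U(t)=U(t)-\int_0^tr .
\]
The initial layer in~\eqref{eq:layer} has time integral $O(\ep^2)$, so
$\tilde U-U=O(\ep^2)$ in every $H^k$. Hence
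$\tilde U_t=\FF[U]=\FF[\tilde U]+O(\ep^2)$ in every $H^k$.
Proposition~\ref{prop:stab} gives the first estimate
in~\eqref{eq:rate} on $[0,t']$. The second follows
from~\eqref{eq:layer} and $U_t-\bar U_t=\FF[U]-\FF[\bar U]+r$.

It remains to show that $t'=t_1$. Since $\bar U$ is regular and
$S_e\in\cG$, the first two conditions in~\eqref{eq:boot} hold with a
margin for small $\ep$. We also have
$\|U\|_{C^6}\le\|\bar U\|_{C^6}+1$. This bounds $\|\FF[U]\|_{C^3}$,
and the constant $C'$ in~\eqref{eq:layer} for $k=3$, independently of
$M$. Therefore
\[
\|U\|_{C^3}+\|U_t\|_{C^3}\le M_0+C\ep^2,
\]
with $M_0$ independent of $M$. We may assume that $M_0$ also bounds
the left side at $t=0$. Fix $M=M_0+1$. For small $\ep$ all
of~\eqref{eq:boot} then holds with a margin, and
Lemma~\ref{lem:local} forces $t'=t_1$. This step uses only finitely
many Sobolev indices, so one threshold for $\ep$ suffices.

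The strain rate and viscous force differ from their Newtonian
expressions by members of $\ep^2\cF_2$. So the last assertion follows
from~\eqref{eq:rate}.

For (a), let $U_0$ be the initial value, and solve the BDNK equations
with $U(0)=U_0$ and $V(0)=0$. While~\eqref{eq:boot} holds,
Proposition~\ref{prop:layer} gives $\|U(t)-U_0\|_{C^6}\le Ct$. We
repeat the continuation argument with $U_0$ in place of $\bar U$,
choosing first $M$ and then $t_1$ so that $Ct_1$ is small. This gives
solutions on an interval $[0,t_1]$ independent of $\ep$, with $U$ and
$U_t$ bounded in each $C^k$ as $\ep\to0$.

By the Arzel\`a-Ascoli theorem, a subsequence converges in every $C^k$,
uniformly in $t$. Since $U(t)=U_0+\int_0^t\FF[U]+O(\ep^2)$, the limit
is a regular solution of~\eqref{eq:limit}. Uniqueness follows from
Proposition~\ref{prop:stab} with $\tilde r=0$.
\end{proof}

For static $\gamma$ and constant viscosities the limiting force
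is~\eqref{eq:def}. So the dynamics selects the deformation Laplacian,
including its Ricci term.

The rate cannot be improved, even when $U(0)=\bar U(0)$. On a flat
torus with $\varphi=0$ and constant $\tau$, take $v=0$, constant
$\rho$, and
\[
e=e_0+c^{-2}\tau e_1\bigl(1-\exp(-c^2t/\tau)\bigr).
\]
Then $X$ is constant, so this is an exact solution with $e_t(0)=e_1$.
It exhibits both the $c^{-2}$ error and the initial layer.

\section{Constraints on the hydrodynamic frame}
\label{sec:fail}

The coefficients $\tau$ and $\chi$ do not appear in~\eqref{eq:limit},
so the formal limit cannot detect~\eqref{eq:sub}. The inequality is
nevertheless necessary, apart from its equality case.

\begin{theorem}\label{thm:fail}
Let $\Sigma=(\mathbb R/2\pi\mathbb Z)^3$ be flat and $\varphi=0$. Let
$\bar U$ be a constant state at rest, at which the frame is hyperbolic
and $w_*\notin[w_-,w_+]$. Then there are smooth BDNK data with
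\[
\|U(0)-\bar U\|_k+\|V(0)\|_k=O(c^k\exp(-c))\quad\text{for every }k
\]
and with the following property. There is no $t_1>0$ and no sequence
$c\to\infty$ for which the solutions exist on $[0,t_1]$ with $(U,U_t)$
bounded in $H^{72}$. In particular, the conclusion of
Theorem~\ref{thm:main}(b) fails.
\end{theorem}

\begin{proof}
We first find a growing mode. Linearise at $\bar U$ and consider modes
$\exp(\lambda t/\ep^2+i\xi\cdot x)$, with $k=\ep|\xi|$. The transverse
modes satisfy $\alpha\lambda^2+\varrho\lambda+\eta k^2=0$ and do not
grow. Put $\hat m=\alpha\lambda\hat\theta+k^2(\beta\hat e+\beta'\hat\rho)$.
The longitudinal modes satisfy
\begin{gather*}
\lambda\hat\rho+\ep^2\rho\hat\theta=0,\qquad
\rho\lambda\bigl((1+\tau\lambda)\hat e+\ep^2\tau'\hat\theta\bigr)
+\ep^2p\hat\theta+\hat m=0,\\
(\varrho\lambda+\eta_Lk^2)\hat\theta+\lambda\hat m
=k^2\bigl(p_\rho\hat\rho+(p_e+\chi\lambda)\hat e
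+\ep^2\chi'\hat\theta\bigr).
\end{gather*}
The determinant is a real polynomial of total degree five in
$(\lambda,k)$, even in $k$ and smooth in $\ep^2$. At $\ep=0$ it equals
$\lambda\mathcal P(\lambda,k)$, whose leading part is
$\lambda k^4Q(-\lambda^2/k^2)$.

By hyperbolicity, the roots $\lambda/k$ of the leading part are simple
and imaginary for all small $\ep$. So for each root of the full
determinant, $\lambda/k$ is smooth in $(1/k,\ep^2)$ near $(0,0)$, and
imaginary when $1/k=0$. Hence the largest real part $G(k,\ep)$ of the
five roots is continuous on $[0,\infty]\times[0,\ep_0]$, for some
$\ep_0>0$.

Write $\mathcal P=\sum_ja_j\lambda^j$. Its third Hurwitz determinant is
\[
a_3a_2a_1-a_4a_1^2-a_3^2a_0
=a_3^2k^2\bigl(\rho^2w_*-k^2Q(w_*)\bigr).
\]
This would be nonnegative if all roots lay in the closed left
half-plane. But $Q(w_*)>0$, so it is negative for large $k$. Thus
$G_*=\max_kG(k,0)>0$.

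Choose $0<k_0<\infty$ with $G(k_0,0)>\frac9{10}G_*$. Put
$\xi_\ep=(\lfloor k_0/\ep\rfloor,0,0)$ and
$G_\ep=G(\ep|\xi_\ep|,\ep)$. For small $\ep$, every mode has
$\operatorname{Re}\lambda\le\frac32G_\ep$. Write $\cU=(U-\bar U,V)$.
Let $\cU_{\rm lin}$ be the real part of a fastest mode at $\xi_\ep$,
normalised by
\[
\|\cU_{\rm lin}(t)\|_0=A(t)\equiv\exp(-c+G_\ep c^2t).
\]
We take $\cU(0)=\cU_{\rm lin}(0)$.

We pass to the nonlinear equations by the method of Guo and
Strauss~\cite{GS95}. Suppose that $\cU$ is bounded in $H^{72}$ on
$[0,t_1]$ along a sequence $\ep\to0$. By Lemma~\ref{lem:rules}(b),
$\ep^2\cU_t\in\cF_2$. So $\cU_t=\mathbb L\cU+\mathcal Q$, where the
$9\times9$ symbol of $\mathbb L$ is $O(\ep^{-2}(1+|\xi|^2))$. While
$\|\cU\|_0$ is small, interpolation gives
\[
\|\mathcal Q\|_{16}\lesssim\ep^{-2}\|\cU\|_{18}^2
\lesssim\ep^{-2}\|\cU\|_0^{3/2}.
\]
If the eigenvalues of a $9\times9$ matrix $L$ have real parts at most
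$b$, Schur triangularisation gives
$|\exp(tL)|\le C(1+t|L|)^8\exp(bt)$. Hence, for $t\le1$,
\[
\|\exp(t\mathbb L)f\|_0\lesssim
\ep^{-16}\exp(\tfrac32G_\ep c^2t)\|f\|_{16}.
\]
As long as $\|\cU\|_0\le2A$ and $A\le\ep^{40}$, Duhamel's formula
yields
\[
\|\cU-\cU_{\rm lin}\|_0\lesssim\ep^{-18}A^{3/2}\le\ep^2A .
\]
By continuity this persists until $A=\ep^{40}$, which happens at a
time $O(\ep)$. At that time the Fourier coefficient of $\cU$ at
$\xi_\ep$ is at least a constant times $\ep^{40}$. So
$\|\cU\|_{72}\gtrsim\ep^{-32}$, a contradiction.
\end{proof}

Both alternatives occur among the causal frames of the model
in~\cite{BDN22}. Take a monatomic gas with $p=\frac23\rho e$,
$\zeta=0$ and $\kappa T_e=\frac52\eta$, and choose
$\alpha=\rho\tau=3\eta$. Then
\[
\eta/\alpha=\tfrac13,\qquad w_*=\tfrac{23}{36},\qquad
Q(w)/\eta^2=9w^2-(4+3\chi/\eta)w+\tfrac23 .
\]
For $\chi=\eta$ the roots are $\frac19$ and $\frac23$, and
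Theorem~\ref{thm:main} applies. For $\chi=\eta/3$ they are $\frac29$
and $\frac13$, and Theorem~\ref{thm:fail} applies. The two frames are
causal and have the same formal limit.

Admissibility restricts the frame, but it places no new restriction on
the material. Suppose that $p_e>0$. Hyperbolicity and $\eta<\alpha$
already require $\eta<\alpha<\rho\kappa T_e/p_e$, a bound on the
viscosity of the kind found in~\cite{HRY23}. Conversely, suppose that
$\eta p_e<\rho\kappa T_e$ at a state. Choose $\alpha$ near the top of
this interval, so that $0<\beta<\alpha$, and put
$F(w)=\rho\tau\alpha w+\beta\eta_L/w$. As $\tau\to\infty$,
\[
w_*\to0,\qquad
\frac{F(w_*)}{\rho\tau}\to\frac{\beta\eta_L}{\eta_L+\kappa T_e}<\alpha,
\qquad \frac{F(1)}{\rho\tau}\to\alpha .
\]
For large $\tau$ we can therefore choose $\chi$ with
$F(w_*)<\rho\tau\eta_L+\alpha\chi<F(1)$. Then $Q(w_*)<0<Q(1)$, and the
frame is both causal and admissible.

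\section{Discussion}
\label{sec:discussion}

\subsection{Frame dependence}

By Theorem~\ref{thm:main}, two admissible frames with the same
$\alpha$ give solutions that agree to $O(c^{-2})$. They may differ in
$\tau,\tau',\chi,\chi'$ and in their bounded initial time derivatives.
The coefficient $\alpha$ survives only in the term $(\alpha/\rho)\dv S$
of the heat flux. This confirms for solutions the separation of the
viscous and thermal sectors proposed in~\cite{WB26}. The velocity can
still depend on $\alpha$, through the dependence of the pressure and
viscosities on $e$. Since causality requires $\alpha\ge\eta$, the
correction to Fourier's law found formally in~\cite{HRY23} is present
in the true limit of every causal admissible frame.

\subsection{Temperature-dependent viscosity}

Some bound on $S_e$ is needed for the limiting system to be parabolic.
Set $\ep=0$ in~\eqref{eq:ell} and~\eqref{eq:divM}, and consider plane
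waves with unit normal $\mathbf n$. The principal part is a diffusion
system for $(e,\theta)$, whose matrix has trace
\[
\rho^{-1}\bigl(\eta_L+\kappa T_e
-\alpha S_e(\mathbf n,\mathbf n)/\rho\bigr).
\]
If $S_e(\mathbf n,\mathbf n)$ is large and positive, the trace is
negative and the system is backward parabolic. We have not tried to
find the best value of $\delta$.

\subsection{Remaining cases}

The equality cases $w_*=w_\pm$ are not decided here, nor is the case
of a double root of $Q$. We have also taken the metric as given, the
rest-mass current to be $\rho u^\mu$, and the relaxation times to be
of order $c^{-2}$. Self-gravitating fluids would require combining
these estimates with the Newtonian limit of the Einstein equations.
Frames with a diffusive current, such as those of~\cite{SA26}, have a
different principal part, and we do not know whether any of them
converges to the unmodified Navier-Stokes-Fourier system.

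\end{document}
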